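\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbf {CP}}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{On circumscribed polygons and Lagrangian outer billiards: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction: circumscribed polygons in the plane}

Take a plane oval and a closed polygon whose sides touch the oval at their
midpoints. Such a polygon is a periodic orbit of the outer billiard, the map
that reflects a point in the point of contact of a tangent line through it
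\cite{Mo}. This map preserves area. The reason is Mamikon's theorem \cite{AM}:
the area swept by the tangent segments of a curve does not change when they are
all translated to a common origin.

To find periodic orbits, fix an odd number of sides and maximize the signed
area among the polygons whose midpoints lie on the oval. The sides of a maximal
polygon are tangent to the oval. The polygon might, however, have a spike, that
is, a side traversed back and forth. Now a spike encloses no area, so we may
swing it about its base, keeping its midpoint on the oval, and the polygon
stays maximal. Swing it until it is perpendicular to the oval. It must still be
tangent, which is absurd.

The point of this note is that this argument works unchanged for a closed
Lagrangian submanifold of $\R^{2n}$. It gives a short proof of the theorem of
Fuchs and Tabachnikov \cite[Theorem 3]{FT} that a Lagrangian outer billiard has
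orbits of every odd period $k\ge3$. The proof, in Section \ref{billiards}, does
not depend on the other sections.

The closest earlier proofs are that of \cite{FT}, which builds on \cite{Ta},
and that of Albers, Chavez Caliz and Tabachnikov \cite[Theorem 2]{ACT}, who
treat arbitrary closed submanifolds. We take from them the plan of finding the
orbit as a maximum, and from \cite{ACT} the interpretation of the maximized
function as symplectic area. Both proofs convert the problem into a Lagrangian
intersection in a cotangent bundle, derive an explicit quadratic generating
function, and compute its increment when two arguments are replaced. They then
need a lemma on generating functions \cite{FT}, or a case distinction
\cite{ACT}, to make the increment non-zero. Here all of this is replaced by a
one-line formula for the variation of area and the motion of a single vertex.
The same idea shows that the orbit has $k$ distinct vertices. This excludes
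multiple orbits, which \cite{FT} leaves possible when $k$ is composite.

We also reprove the other two theorems of \cite{FT}. In Section \ref{sweep},
the Lagrangian version of Mamikon's theorem is obtained without coordinates. In
Section \ref{mult}, the bound $2^n$ for the number of tangent spaces through a
point is obtained without Kouchnirenko's theorem \cite{Ko}.

\section{The tangent sweep and the tangent cluster}
\label{sweep}

Throughout, $L$ is a smooth Lagrangian submanifold of the linear symplectic
space $(\R^{2n},\omega)$, $n\ge1$. Thus a vector belongs to $T_mL$ if and only
if it is $\omega$-orthogonal to $T_mL$. Define $\varphi,\psi:TL\to\R^{2n}$ by
$$
\varphi(m,v)=m+v,\qquad \psi(m,v)=v,\qquad m\in L,\ v\in T_mL.
$$
Their images are called the tangent sweep and the tangent cluster of $L$.

\begin{theorem}
\label{sympl}
One has $\varphi^*\omega=\psi^*\omega$. Hence, wherever $\varphi$ is a local
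diffeomorphism, $\psi\circ\varphi^{-1}$ is a local symplectomorphism.
\end{theorem}

\proof
Let $(m(s,t),v(s,t))$ be a two-parameter family in $TL$, and let subscripts
denote partial derivatives. Then
$$
\omega(m_s+v_s,m_t+v_t)-\omega(v_s,v_t)
=\omega(m_s,m_t)+\partial_s\,\omega(v,m_t)-\partial_t\,\omega(v,m_s),
$$
since the terms $\omega(v,m_{st})$ cancel. The right hand side is zero because
$v$, $m_s$ and $m_t$ all lie in $T_mL$.
\proofend

This is the mechanism that makes conormal bundles Lagrangian, a fact used in
\cite{FT,ACT} to show that outer billiards are symplectic. That statement
follows here too: $\psi^*\omega$ is unchanged under $v\mapsto-v$, so the maps
$m-v$ and $m+v$ pull $\omega$ back to the same form.

\section{Counting the tangent spaces through a point}
\label{mult}

Let $L$ be a real analytic germ. After an affine symplectic change of
coordinates, it is the graph $p=\nabla F(q)$, where $F$ has no terms of degree
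less than 3. Put $N=2^n$. By {\it generic} we mean that the $(N+2)$-jet of $F$
avoids a certain proper algebraic subset, constructed below.

\begin{theorem}
\label{multi}
For generic $F$, the origin has a neighborhood $U\subset L$ such that each
point of $\R^{2n}$ lies in $m+T_mL$ for at most $2^n$ points $m\in U$. For a
non-empty open set of cubic parts of $F$, this number is attained however small
$U$ is.
\end{theorem}

As in \cite{FT}, we count critical points by means of the Milnor number
$\mu(f)=\dim{\cal O}/J_f$. Here ${\cal O}$ is the ring of holomorphic germs at
$0\in\C^n$, and $J_f$ is generated by the partial derivatives of $f$. We use
one standard fact \cite[Sections 4, 5]{AGV}: if $\mu(f)<\infty$ and holomorphic
functions $f_j$ converge to $f$ uniformly near $0$, then in some fixed
neighborhood of $0$ all but finitely many $f_j$ have at most $\mu(f)$ critical
points.

Let $V$ be the space of complex polynomials with terms of degrees
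$2,\dots,N+1$, viewed as $(N+1)$-jets.

\begin{lemma}
\label{codim}
The condition $\mu(f)>N$ depends only on the $(N+1)$-jet of $f$, and it defines
an algebraic cone $\Sigma\subset V$ of codimension greater than $n$.
\end{lemma}

\proof
Let ${\mathfrak m}\subset{\cal O}$ be the maximal ideal. By Nakayama's lemma,
the numbers $\dim{\cal O}/(J_f+{\mathfrak m}^j)$, $j\ge0$, increase strictly
until they reach $\mu(f)$. So $\mu(f)>N$ if and only if
$\dim{\cal O}/(J_f+{\mathfrak m}^{N+1})>N$, a rank condition on a matrix that
is linear in the $(N+1)$-jet.

Let $S\subset V$ be the subspace of sums $g_1(q_1)+\dots+g_n(q_n)$. If at most
$n$ of the $nN$ coefficients of such a sum vanish, then $g_i$ has order $r_i+2$
with $\sum r_i\le n$, and
$$
\mu=\prod(1+r_i)\le 2^{\sum r_i}\le N.
$$
Thus $\Sigma\cap S$ has codimension greater than $n$ in $S$. Every component of
the cone $\Sigma$ meets $S$, at $0$, so by the affine dimension theorem it has
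codimension greater than $n$ in $V$.
\proofend

\noindent{\bf Proof of Theorem \ref{multi}.} Set
$$
f_{s,x}=x\cdot\nabla F+s\,(2F-q\cdot\nabla F).
$$
A point $(x,y)$ lies in the affine tangent space at $(q,\nabla F(q))$ if and
only if $y=\nabla F(q)+F''(q)(x-q)$, that is, $y=\nabla f_{1,x}(q)$.

We claim that, for generic $F$, one has $\mu(f_{s,x})\le N$ for all
$(s:x)\in\CP^n$. Call a complex $(N+2)$-jet $F$ bad for $(s:x)$ if the jet of
$f_{s,x}$ is in $\Sigma$. The jets that are bad for $(1:0)$ form an algebraic
set. It misses $F=\sum q_i^3$, for which $f_{1,0}=-F$ and $\mu=2^n$. If
$x\ne0$, the linear map taking $F$ to the jet of $f_{s,x}$ is onto $V$: it is
triangular with respect to degree, and $x\cdot\nabla$ maps the forms of degree
$d+1$ onto those of degree $d$. By Lemma \ref{codim}, the jets that are bad for
such an $(s:x)$ have codimension greater than $n$. Since $(s:x)$ depends on $n$
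parameters, all bad jets lie in a proper algebraic subset. Such a subset cannot
contain all real jets, and the claim follows.

Suppose that $F$ is generic and no neighborhood $U$ works. Then there are
equations $\nabla f_{s_j,x_j}(q)=y_j$, each having more than $N$ solutions with
$|q|<1/j$. Rescale them so that $|(s_j,x_j)|=1$, and pass to a subsequence with
$(s_j,x_j)\to(s,x)$. Then $y_j\to\nabla f_{s,x}(0)=0$. The functions
$f_{s_j,x_j}-y_j\cdot q$ therefore converge to $f_{s,x}$, and each has more
than $N$ critical points in $|q|<1/j$. This contradicts $\mu(f_{s,x})\le N$.

For sharpness, let $G$ be the cubic part of $F$, and take $x=0$,
$y=-\eps^2(3,\dots,3)$, $q=\eps u$. The equation becomes
$\nabla G(u)+O(\eps)=(3,\dots,3)$. For $G=\sum u_i^3$, the example of
\cite{FT}, and $\eps=0$, it has the $2^n$ non-degenerate solutions $u_i=\pm1$.
They persist for nearby $G$ and small $\eps$.
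\proofend

\begin{remark}
{\rm For test points $(x,y)$ near the origin, only the case $(s:x)=(1:0)$ is
needed. The codimension estimate serves to make one neighborhood $U$ work for
all points of $\R^{2n}$.}
\end{remark}

\section{Periodic orbits of Lagrangian outer billiards}
\label{billiards}

Now let $L$ be closed. Consider closed polygons $Z=(z_1,\dots,z_k)$ in
$\R^{2n}$, with indices mod $k$ and midpoints $m_i=(z_i+z_{i+1})/2$. Let $P_k$
be the set of those with all $m_i\in L$. Call $Z\in P_k$ {\it circumscribed} if
$z_{i+1}-z_i\in T_{m_i}L$ for all $i$; this says that consecutive vertices are
in the outer billiard correspondence. A {\it $k$-periodic orbit} is a
circumscribed $k$-gon with $z_{i-1}\ne z_{i+1}$ for all $i$.

The next theorem is stated in \cite{FT} under a non-degeneracy assumption on
$L$. As in \cite{ACT}, no such assumption is needed.

\begin{theorem}
\label{per}
The outer billiard about a closed Lagrangian submanifold of $\R^{2n}$ has a
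$k$-periodic orbit for each odd $k\ge3$.
\end{theorem}

\proof
The linear map $Z\mapsto(m_1,\dots,m_k)$ is invertible, because the equations
$z_{i+1}=-z_i$ around an odd cycle force $Z=0$. It identifies $P_k$ with the
closed manifold $L^k$. So the doubled symplectic area
$A(Z)=\sum\omega(z_i,z_{i+1})$ attains a maximum on $P_k$. We have
\begin{equation}
\label{var}
dA=\sum\omega(dz_i,\,z_{i+1}-z_{i-1})=2\sum\omega(dm_i,\,z_{i+1}-z_i).
\end{equation}
Hence, at a maximum, $z_{i+1}-z_i$ is $\omega$-orthogonal to $T_{m_i}L$ and so
belongs to it: {\it every maximal polygon is circumscribed}.

Suppose that a maximal polygon has $z_{i-1}=z_{i+1}=z$. Then $A$ does not
depend on $z_i$, since $\omega(z,z_i)+\omega(z_i,z)=0$. Let $m$ be a point of
$L$ at the greatest Euclidean distance from $z$, and move $z_i$ to $2m-z$. The
two sides at this vertex now have midpoint $m$, so the new polygon is in $P_k$
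and is still maximal. Therefore $m-z$ is tangent to $L$ at $m$. But by the
choice of $m$, this vector is non-zero and perpendicular to $L$ at $m$, a
contradiction.
\proofend

This completes the proof of the existence theorem. Moving a whole loop instead
of a spike gives more.

\begin{theorem}
\label{prim}
For odd $k\ge3$, a polygon that maximizes $A$ on $P_k$ has $k$ distinct
vertices. In particular, there is an orbit of least period $k$.
\end{theorem}

\proof
Suppose that two vertices of a maximal polygon $Z$ coincide. Cutting there
gives closed polygons $X\in P_d$ and $W=(w_1,\dots,w_e)\in P_e$, with $d\ge1$
odd, $e\ge2$ even, and $A(Z)=A(X)+A(W)$. Let $b=(w_1+w_2)/2$, and consider the
affine Lagrangian space $\Lambda=b+T_bL$.

For any vector $t$, the polygon $W_t=(w_1+t,w_2-t,\dots,w_e-t)$ has the same
midpoints as $W$. Formula (\ref{var}) holds for any number of sides, so
$A(W_t)=A(W)$. Let $u$ be any vertex of any maximal polygon $X'\in P_d$, and
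attach $W_{u-w_1}$ to $X'$ at $u$. The result is in $P_k$, and its value of $A$
is $A(X')+A(W)\ge A(Z)$. So it is maximal, hence circumscribed. It has a side
with endpoint $u$ and midpoint $b$, and therefore $u\in\Lambda$.

Thus all maximal polygons of $P_d$ lie in $\Lambda$. The function $A$ is
translation invariant, so it vanishes on polygons in $\Lambda$, and its maximum
on $P_d$ is $0$. Then the constant polygons $(m,\dots,m)$, $m\in L$, are
maximal, and $L\subset\Lambda$. This makes $L$ a compact open subset of
$\Lambda\cong\R^n$, which is impossible.
\proofend

\begin{example}
{\rm Let $L$ be the unit circle. Up to orientation, the $k$-periodic orbits are
the regular circumscribed polygons that turn $r$ times around it, $0<r<k/2$.
Their areas are $k\tan(\pi r/k)$. For odd $k$, the maximum is the star with
$r=(k-1)/2$, whose $k$ vertices are indeed distinct.}
\end{example}

The outer billiard about an arbitrary submanifold $M$ is defined by requiring
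each side to be $\omega$-orthogonal to $M$ at its midpoint \cite{ACT}. The
proof of Theorem \ref{per} needs only that such vectors be tangent to $M$. It
therefore applies to all closed coisotropic submanifolds, including the convex
hypersurfaces of \cite{Ta}. It does not replace the argument of \cite{ACT} for
submanifolds that are not coisotropic.

\begin{thebibliography}{9}

\bibitem{ACT} P. Albers, A. Chavez Caliz, S. Tabachnikov.
{\it Outer symplectic billiards.} arXiv:2409.07990.

\bibitem{AM} T. Apostol, M. Mnatsakanian.
{\it New horizons in geometry.} MAA, Washington, DC, 2012.

\bibitem{AGV} V. Arnold, S. Gusein-Zade, A. Varchenko.
{\it Singularities of differentiable maps.} Vol. I. Birkh\"auser, Boston, 1985.

\bibitem{FT} D. Fuchs, S. Tabachnikov.
{\it On Lagrangian tangent sweeps and Lagrangian outer billiards.}
Geom. Dedicata {\bf 182} (2016), 203--213; arXiv:1502.03177.

\bibitem{Ko} A. Kouchnirenko.
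{\it Poly\`edres de Newton et nombres de Milnor.}
Invent. Math. {\bf 32} (1976), 1--31.

\bibitem{Mo} J. Moser.
{\it Is the solar system stable?} Math. Intelligencer {\bf 1} (1978), 65--71.

\bibitem{Ta} S. Tabachnikov.
{\it On the dual billiard problem.} Adv. Math. {\bf 115} (1995), 221--249.

\end{thebibliography}

\end{document}
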